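\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\Le}{\mathbb P}
\newcommand{\mm}{\mathsf m}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{\bf\Large Energy decay and stretched exponential growth for the 3D axially
symmetric Boussinesq system with zero thermal diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

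\begin{abstract}
We study axially symmetric swirl-free solutions of the viscous Boussinesq system in
$\R^3$ without thermal diffusion. Under a signed potential condition, Z.~Li proved that
the velocity is bounded in $W^{1,p}$ for $2\le p<\infty$, and that the $H^m$ norms grow
at most double exponentially. Under the same condition we show that the total energy and
all the $W^{1,p}$ norms of the velocity, $2\le p\le\infty$, tend to zero, and that every
$H^m$ norm is at most $\exp(o(t^{4/5}))$. For localized data the decay is algebraic and
the exponent is strictly smaller than $4/5$. We also show that a stretched exponential
is the correct type of bound: for a generic smooth initial temperature in this class,
the temperature gradient exceeds $\exp(t^c)$ along a sequence of times. Without the
signed potential condition, an integrable initial temperature leads to at most single
exponential growth.
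\end{abstract}

\tableofcontents

\section{Introduction}
A viscous incompressible fluid driven by the buoyancy of a non-diffusing temperature is
modelled by
\begin{equation}\label{B}
\left\{\begin{aligned}
&\p_tv+v\cdot\na v-\Delta v+\na P=\rho e_3,\qquad (t,x)\in\R_+\times\R^3,\\
&\p_t\rho+v\cdot\na\rho=0,\qquad \dv v=0,\\
&(v,\rho)|_{t=0}=(v_0,\rho_0).
\end{aligned}\right.
\end{equation}
Here $v$ is the velocity, $P$ the pressure and $\rho$ the temperature fluctuation.

In two dimensions, Kukavica--Wang \cite{KW} proved exponential bounds for $\na\rho$ on
the torus and on bounded domains. Kukavica--Massatt--Ziane \cite{KMZ} improved them to
$C_\ve e^{\ve t}$ on bounded domains. Under parity and sign assumptions,
Kiselev--Park--Yao \cite{KPY} obtained algebraic lower bounds and a sub-exponential upper
bound, and left the fastest possible rate undetermined between the two. In three
dimensions, axisymmetric swirl-free solutions are global by Abidi--Hmidi--Keraani
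\cite{AHK} and Hmidi--Rousset \cite{HR}. To our knowledge the best long time bounds for
them are those of Li \cite{Li}, which we recall below and improve in this paper.

\subsection{The axisymmetric system in cylindrical coordinates}
Write $x=(x_h,z)$ and $r=|x_h|$. We call the data \emph{admissible} if
$(v_0,\rho_0)\in H^3\times H^3$ is axisymmetric, $\dv v_0=0$ and $v_0\cdot e_\theta=0$.
The solution is then global and unique, and keeps any $H^m$ regularity of the data,
$m\ge3$ \cite{HR,Li}. It has the form $v=v_re_r+v_ze_z$, with vorticity
$\omega=\omega_\theta e_\theta$, and $\Omega=\omega_\theta/r$ solves
\[
\p_t\Omega+v\cdot\na\Omega=\Big(\Delta+\frac2r\p_r\Big)\Omega-\frac{\p_r\rho}r .
\]
All the norms $\|\rho(t)\|_{L^p}$ are conserved. We use the following notation.
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm, $\jb x=(1+|x|^2)^{1/2}$, $\na_h=(\p_1,\p_2)$, and
$D(t)=\|\na v(t)\|_2^2$.
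\item $C,c$ and the constants in $\les$ do not depend on the data, while $C_0,c_0$ may.
\item $\Le$ is the Leray projector and $\St f=(-\Delta)^{-1}\Le(fe_3)$ is the Stokes
velocity generated by $f$. The kernel of $\St$ is homogeneous of degree $-1$, and its
vertical component is $\St_{33}(x)=\frac1{8\pi}(|x|^{-1}+z^2|x|^{-3})$.
\end{itemize}

\subsection{Main results}
The following condition is taken from \cite{Li}, where it was adapted from \cite{KPY}.

\begin{condition}[bounded and signed potential]\label{C}
The component $v_{0,r}$ is even in $z$, while $v_{0,z}$ and $\rho_0$ are odd in $z$.
Moreover $z\rho_0\le0$ and $z\rho_0\in L^1$.
\end{condition}

The parity and the sign persist in time, since the plane $z=0$ is invariant under the
flow. We put
\[
\mu=-z\rho\ge0,\qquad e=\tfrac12|v|^2+\mu,\qquad \E(t)=\int e(t,x)\,dx .
\]
Under Condition \ref{C}, Li \cite[Theorems 1.3 and 1.5]{Li} proved that, for
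$2\le p<\infty$ and $\delta>0$,
\begin{equation}\label{LiB}
\|v(t)\|_{W^{1,p}}\le C_{0,p},\quad
\|\na\rho(t)\|_p\le C_{0,p,\delta}\,e^{t^{4/5+\delta}},\quad
\|(v,\rho)(t)\|_{H^m}\le C_{0,m,\delta}\exp\big(e^{t^{4/5+\delta}}\big).
\end{equation}
In the statements below, $\beta_0>0$ is a small absolute constant. Our first result
turns the first bound in \eqref{LiB} into decay, and includes $p=\infty$.

\begin{theorem}\label{T1}
Let the data be admissible and satisfy Condition \ref{C}. Then $\E(t)\to0$ as
$t\to\infty$, and
\begin{equation}\label{T1a}
\|v(t)\|_{W^{1,p}}\le C_0\,\E(t/2)^{1/10}\qquad\text{for }t\ge1,\ 2\le p\le\infty.
\end{equation}
If in addition
\begin{equation}\label{mom}
\int\jb x^\beta\big(|v_0|^2+|z\rho_0|\big)dx<\infty\qquad\text{for some }0<\beta\le\beta_0,
\end{equation}
then $\E(t)\le C_0(1+t)^{-\gamma}$ with $\gamma=\beta/(3+\beta)$.
\end{theorem}

The second result removes one exponential from \eqref{LiB} and lowers the exponent.

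\begin{theorem}\label{T2}
Let the data be admissible, satisfy Condition \ref{C} and belong to $H^m$, $m\ge3$. Then
\[
\|(v,\rho)(t)\|_{H^m}\le\exp\big(o(t^{4/5})\big)\qquad\text{as }t\to\infty .
\]
If \eqref{mom} holds, as it does for all compactly supported data, then
\[
\|(v,\rho)(t)\|_{H^m}\le C_{0,m}\exp\big(C_{0,m}\,t^{\frac45-\frac\gamma5}\big).
\]
The same bounds hold for $\|\na\rho(t)\|_p$, $1\le p\le\infty$, if $\na\rho_0\in L^p$.
\end{theorem}

Remark 1.2 of \cite{Li} points out the gap between sub-exponential upper bounds and
algebraic lower bounds. We show that the worst case is a stretched exponential. For
$0\le\beta\le\beta_0$, let $\mathcal X_\beta$ be the set of axisymmetric
$\rho_0\in\bigcap_mH^m$ which are odd in $z$ and satisfy $z\rho_0\le0$ and
$\jb x^{1+\beta}\rho_0\in L^1$. The corresponding norms make it a complete metric space.

\begin{theorem}\label{T3}
There is an absolute constant $c_*>0$ with the following property. Fix
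$0\le\beta\le\beta_0$ and an admissible $v_0\in C_c^\infty$ with the parity of Condition
\ref{C}, for instance $v_0=0$. For every $\rho_0$ in a dense $G_\delta$ subset of
$\mathcal X_\beta$ there are times $t_n\to\infty$ such that
\[
\lim_{n\to\infty}\exp(-t_n^{c_*})\,\|\na\rho(t_n)\|_p=\infty\qquad\text{for all }1<p\le\infty .
\]
\end{theorem}

Thus, for generic $\rho_0\in\mathcal X_{\beta_0}$ and every $m\ge1$,
\[
0<c_*\le\limsup_{t\to\infty}\frac{\log\log\|\rho(t)\|_{H^m}}{\log t}
\le\frac45-\frac{\beta_0}{5(3+\beta_0)} .
\]
Without Condition \ref{C}, \cite[Proposition 1.6]{Li} bounds the $H^m$ norm by
$\exp(\exp(t^{M}))$ with an unspecified $M$. Here too one exponential suffices.

\begin{proposition}\label{T4}
Let the data be admissible and belong to $H^m$, $m\ge3$, and let $\rho_0\in L^q$ with
$6/5\le q\le2$. Then
\[
\int_0^t\big(\|\na v\|_2^2+\|\na v\|_\infty\big)ds+\log\big(1+\|(v,\rho)(t)\|_{H^m}\big)
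\le C_{0,m}(1+t)^{\frac72-\frac3q}.
\]
In particular, if $\rho_0\in L^1$, then the time averages of $\|\na v\|_p$,
$2\le p\le\infty$, are bounded and $\|(v,\rho)(t)\|_{H^m}\le C_{0,m}e^{C_{0,m}t}$.
\end{proposition}

\begin{remark}
We do not determine the optimal exponent of the stretched exponential. Our constants
$c_*$ and $\beta_0$ are small and have not been optimized. Theorem \ref{T3} does not
assert that such growth occurs for a compactly supported $\rho_0$.
\end{remark}

\subsection{Strategy of the proof}
We start from Li's uniform bound for $\|\Omega\|_2$, which is built on the unknown
introduced in \cite{HR}. A parabolic bootstrap gives $\|\na v\|_\infty\le C_0D^{1/5}$,
and a tame energy estimate bounds all $H^m$ norms by one exponential of
$\int\|\na v\|_\infty$. To get below $t^{4/5}$ we need the energy to decay, so we must
control how fast it escapes to infinity. The sign of $\rho$ makes $|\Delta^{-1}\rho|$
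superharmonic in a half space. This yields a Hardy inequality involving only horizontal
derivatives, which bounds the energy flux by the dissipation of $v$ and of $\St\rho$. A
cross term in the energy supplies the dissipation of $\St\rho$. An unweighted comparison
in a similar spirit appears in two dimensions in \cite{KPY} and in Park \cite{Park}.

For Theorem \ref{T3} we add to the data a long, faint vertical column far from the
origin. It evolves almost by the Stokes-transport equation. A ripple of amplitude $\ve$
on its surface travels as a neutral wave. At the radius where the fluid moves with the
wave there is a Kelvin cat's eye, whose saddle has rate $\sqrt\ve$. The main work is to
show that the wave survives for a time $N/\sqrt\ve$, where $N$ is a negative power of
$\ve$. This amplifies gradients by $e^{cN}$ in a time that is polynomial in $N$. Saddles
are a standard source of gradient growth, see Denisov \cite{De}. Baire's theorem has been
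used to obtain generic growth for the Euler equations, see \cite{DE,AS}.

Section \ref{S2} contains the auxiliary lemmas and Section \ref{S3} the proofs of the
main results.

\section{Preliminary}\label{S2}
The first lemma collects the known facts that use axial symmetry. None of them requires
Condition \ref{C}.

\begin{lemma}\label{Lknown}
Let $\mathcal L=(\Delta+\frac2r\p_r)^{-1}\frac{\p_r}r$ and $L=\Omega-\mathcal L\rho$. For
admissible data and $2\le p<\infty$,
\begin{gather}
\|\mathcal L\rho\|_p\le C_p\|\rho\|_p,\qquad \|\na(v_r/r)\|_p\le C_p\|\Omega\|_p,\label{k1}\\
\|L(t)\|_2^2+\int_0^t\|\na L\|_2^2\,ds\les\|L(0)\|_2^2+\|\rho_0\|_3^2\int_0^tD\,ds.\label{k2}
\end{gather}
\end{lemma}
The two bounds in \eqref{k1} are \cite[Proposition 3.1]{HR} and
\cite[Proposition 2.5]{MZ}. Estimate \eqref{k2} is in \cite[Sections 3.2 and 3.5]{Li}.

We use the Littlewood--Paley blocks $\Delta_j$, Bernstein's inequalities and the heat
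estimates on blocks as in \cite{BCD}. We also use Moser's inequality
\begin{equation}\label{Moser}
\big\||\na^jf|\,|\na^{m-j}g|\big\|_2\le C_m\big(\|f\|_\infty\|\na^mg\|_2+\|g\|_\infty\|\na^mf\|_2\big),
\qquad 0\le j\le m .
\end{equation}
For a symbol $b$ on $\R$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{CB}
\|\check b\|_1\les\|b\|_2^{1/2}\|b'\|_2^{1/2},\qquad\|\jb z^{1/4}\check b\|_1\les\|b\|_{H^1}.
\end{equation}

Next consider the bounded weights
\begin{equation}\label{W}
W(x)=\Big(\frac{\jb{x/R_1}}{\jb{x/R_2}}\Big)^\alpha,\qquad
1\le R_1\le R_2<\infty,\quad0\le\alpha\le\tfrac14,
\end{equation}
and write $\|f\|_W=\|W^{1/2}f\|_2$. Uniformly in the parameters,
\begin{equation}\label{W1}
|\na W|\le\frac{\alpha W}{\jb x},\qquad|\na^2W|\les\frac{\alpha W}{\jb x^2},\qquad
\frac{W(x')}{W(x)}\le\max\Big(1,\frac{\jb{x'}}{\jb x}\Big)^\alpha\les\jb{x-x'}^{1/4}.
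\end{equation}
The weights $W^{\pm1}$ are uniformly in the Muckenhoupt class $A_2$, so Riesz transforms
are uniformly bounded for $\|\cdot\|_{W^{\pm1}}$ \cite[Chapter V]{Stein}. The Hardy and
Sobolev inequalities, applied to $W^{\pm1/2}f$, give
\begin{equation}\label{W2}
\|f/|x|\|_{W^{\pm1}}+\|W^{\pm1/2}f\|_6\les\|\na f\|_{W^{\pm1}} .
\end{equation}

\begin{lemma}\label{LH}
Let $\rho\in L^2\cap L^\infty$ be odd in $z$, with $0\le\mu=-z\rho\in L^1$, and let
$\Phi=(-\Delta)^{-1}\rho$. Then $\Phi\in H^2$, and uniformly in $W$ and $R\ge1$,
\begin{gather}
\|\Phi\|_{H^{7/4}}\les R^{9/4}\|\mu\|_1+R^{-1/4}\|\rho\|_2,\label{H1}\\
\||z|^{1/2}\na\Phi\|_2^2\le\|\Phi\|_\infty\|\mu\|_1,\qquad
\|\Phi\|_W^2\les\|\Phi\|_{H^1}\int W\mu,\label{H2}\\
\|\Phi/|x|\|_W\les\|\na_h\Phi\|_W,\label{H3}\\
\int\frac{W\mu|f|}{\jb x}\,dx\les\|\na_h\Phi\|_W\|\na f\|_W\qquad(f\in H^1).\label{H4}
\end{gather}
\end{lemma}

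\begin{proof}
By oddness $|\hat\rho(\xi)|\le|\xi_3|\,\|\mu\|_1$. Splitting at $|\xi|=R$ gives
$\Phi\in H^2$ and \eqref{H1}.

In the half space $z>0$, the function $F=-\Phi$ is the Green potential of $|\rho|$. It
is $C^1$, nonnegative and superharmonic, and vanishes at $z=0$ and at infinity. Testing
$-\Delta F=|\rho|$ with $\min(z,n)F$ gives
$\int_{z>0}\min(z,n)|\na F|^2\le\int_{z>0}\mu F$, which yields the first bound in
\eqref{H2}. The Green function is at most $Cx_3'|x-x'|^{-2}$, so by \eqref{W1}
\[
\int_{z>0}WF^2\les\iint W(x')\mu(x')\frac{\jb{x-x'}^{1/4}}{|x-x'|^2}|\Phi(x)|\,dx\,dx'.
\]
Since $\jb x^{1/4}|x|^{-2}\in L^{6/5}+L^2$, the second bound follows.

For \eqref{H3}, let $p_R(x_h)=\frac R{2\pi}(R^2+|x_h|^2)^{-3/2}$ be the Poisson kernel
and let $A(R,z)=\int p_RF(\cdot,z)\,dx_h$. Superharmonicity gives
$F(\cdot,z+s)\ge p_s*F(\cdot,z)$. Hence $A(R,z+s)\ge A(R+s,z)$, and so
$\p_zA\ge\p_RA$. Since $\p_Rp_R=-\dv_h(x_hp_R/R)$, we also have
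$|\p_RA|\les\int|\na_hF|(R+|x_h|)^{-2}dx_h$. Integrating along the ray $(R+s,z+s)$, we
obtain for $0<z\le R$
\[
A(R,z)\le2\int_0^\infty|\p_RA|(R+s,z+s)\,ds\les\int_{x_3'>0}\frac{|\na_hF(x')|}{(R+|x'|)^2}\,dx'.
\]
For $R\in2^{\mathbb Z}$ let $\Sigma_R=\{z>0,\ R/2<\max(r,z)\le R\}$ and
$d_R=\|\na_hF\|_{L^2(\Sigma_R)}$. A horizontal slice of $\Sigma_R$ is a disc or an
annulus of size $R$, and the mean of $F$ over it is at most $CA(R,z)$. Poincar\'e's
inequality on the slices gives
\[
R^{-1}\|F\|_{L^2(\Sigma_R)}\les d_R+R^{1/2}\sum_{R'}\frac{R'^{3/2}d_{R'}}{(R+R')^2}
\les\sum_{R'}\min\Big(\frac R{R'},\frac{R'}R\Big)^{1/2}d_{R'}.
\]
Now \eqref{H3} follows from \eqref{W1} and Young's inequality for sequences.

For \eqref{H4}, put $b=W^{1/2}z/\jb x$ and
\[
\nu=W^{1/2}\mu/\jb x=b\Delta\Phi=\Delta(b\Phi)-2\dv(\Phi\na b)+\Phi\Delta b .
\]
The kernel $\St_{33}$ has symbol $|\xi_h|^2/|\xi|^4$ and is at least $1/(8\pi|x|)$.
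Because $\nu\ge0$, this gives $\|\nu\|_{\dot H^{-1}}^2\le2\|\na_h\Delta^{-1}\nu\|_2^2$. By
the dual Hardy inequality $\|g\|_{\dot H^{-1}}\le2\||x|g\|_2$ and \eqref{H3},
\[
\|\na_h\Delta^{-1}\nu\|_2\les\|\na_h(b\Phi)\|_2+\|\Phi\na b\|_2+\||x|\Phi\Delta b\|_2
\les\|\na_h\Phi\|_W .
\]
Pairing $\nu$ with $W^{1/2}|f|$ proves \eqref{H4}.
\end{proof}

The last lemma describes $\St$ near the cylinder $r=1$. Put $y=(r^2-1)/2$. An
axisymmetric, swirl-free, divergence-free field has a stream function $\psi$, vanishing on
the axis, and its trajectories solve $\dot z=\p_y\psi$, $\dot y=-\p_z\psi$. Since
$(\St f)_z=\frac1{8\pi}\Delta_h(|x|*f)$, the stream function of $\St f$ is
$\iint G(y,y',z-z')f(y',z')\,dy'dz'$, where
\[
G(y,y',z)=\frac r{8\pi}\int_{-\pi}^\pi
\frac{r-r'\cos\theta}{(r^2+r'^2-2rr'\cos\theta+z^2)^{1/2}}\,d\theta .
\]
Let $\Psi(y,k)$ be the Fourier transform of $G(y,0,\cdot)$, and set
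$\kappa(k)=\Psi(0,k)$ and $g=\p_zG(0,0,\cdot)$. Thus $\hat g=ik\kappa$.

\begin{lemma}\label{LG}
Let $|y|,|y'|\le1/4$.
\begin{itemize}
\item[(i)] $|\p_zG|\les\jb z^{-2}$, $|\na G|\les\log(1+1/|z|)$ and $|\na^2G|\les1/|z|$. If
$|y-y'|$ is bounded below, then $|\na^jG|\les\jb z^{-1}$ and $|\p_z^jG|\les\jb z^{-2}$ for
$1\le j\le3$.
\item[(ii)] $\kappa$ is even and positive. The quantity $|\kappa|+|k\kappa'|$ is
$O(\log(2/|k|))$ for $|k|\le1$ and $O(|k|^{-3})$ for $|k|\ge1$.
\item[(iii)] There is $k_0\ge1$ such that $y_c:=-2\kappa(k_0)\in(-1/8,0)$ and
$\Psi_c:=\Psi(y_c,k_0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The denominator $\Gamma$ in $G$ is comparable to $|y-y'|+|\theta|+|z|$. The integrand is
$O(\min(1,\Gamma^{-1}))$, and its derivatives of order $j$ in $(r,r',z)$ are
$O(\Gamma^{-j})$. Its $z$-derivative is $O(\min(1,|z|)\Gamma^{-2})$. Integration in
$\theta$ gives (i).

With $d=(r^2+1-2r\cos\theta)^{1/2}$ and the modified Bessel functions $K_0$ and
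$K_1=-K_0'$,
\[
\Psi(y,k)=\frac r{4\pi}\int_{-\pi}^\pi(r-\cos\theta)K_0(|k|d)\,d\theta,\qquad
\kappa(k)=\frac1{8\pi}\int_{-\pi}^\pi d^2K_0(|k|d)\,d\theta\,\Big|_{r=1}.
\]
The function $K_0(s)+sK_1(s)$ is decreasing, logarithmic at $0$ and exponentially small
at infinity, and $d\simeq|\theta|$ when $r=1$. This gives (ii). Finally,
$|r-\cos\theta|\le d$ and $d\gtrsim|\theta|$ imply $|\p_y\Psi(y,k)|\les1/k$ for $k>0$.
Hence $\Psi(-2\kappa(k),k)\ge\kappa(k)(1-C/k)>0$ for large $k$.
\end{proof}

\section{Proof of main results}\label{S3}

\subsection{Fundamental energy bound and uniform regularity}
In Sections 3.1 and 3.2 we assume Condition \ref{C}. Since
$\p_t\mu+v\cdot\na\mu=-\rho v_z$, we have
\begin{equation}\label{loc}
\p_te+\dv\big((e+P)v\big)=\tfrac12\Delta|v|^2-|\na v|^2,\qquad \E(t)+\int_0^tD\,ds=\E(0).
\end{equation}

\begin{proposition}\label{Preg}
We have $\sup_{t\ge0}\|v(t)\|_{H^1\cap C^{3/2}}\le C_0$, and for $t\ge1$
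\begin{equation}\label{reg}
\|\na v(t)\|_\infty\le C_0D(t)^{1/5},\qquad D(t)^2\le C_0\,\E(t/2).
\end{equation}
Here $C_0$ depends only on upper bounds for $\|(v_0,\rho_0)\|_{H^3}$ and $\E(0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lknown} and \eqref{loc}, $\|\Omega(t)\|_2\le C_0$. The $L^2$ estimate for
the vorticity reads
\begin{equation}\label{ens}
D'+\|\na^2v\|_2^2\le2\int\frac{v_r}r\,\omega_\theta^2\,dx+\|\rho_0\|_2^2 .
\end{equation}
The integral is at most $\|\Omega\|_2\|v\|_3\|\omega\|_6\le C_0D^{1/4}\|\na^2v\|_2$, and
$D\le\|v\|_2\|\na^2v\|_2$. Therefore $D'+c_0D^2\le C_0$, and $D$ is bounded. Since
$D'\le C_0$, we have $D\ge D(t)/2$ on an interval $[t-c_0D(t),t]\subset[t/2,t]$. Together
with $\int_{t/2}^tD\le\E(t/2)$, this gives the second bound in \eqref{reg}.

For $j\ge0$, Duhamel's formula gives
\[
\|\Delta_jv(t)\|_\infty\les e^{-c4^jt}\|\Delta_jv_0\|_\infty+4^{-j}\|\rho_0\|_\infty
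+2^{-j}\sup_{s\le t}\|\Delta_j(v\otimes v)(s)\|_\infty ,
\]
and $v_0\in H^3\subset C^{3/2}$. We apply this four times.
From $\|\Delta_j(v\otimes v)\|_\infty\les2^j\|v\|_6^2$ we get
$\|\Delta_jv\|_\infty\le C_0$, and interpolation with $H^1$ bounds $v$ in $L^{12}$.
From $\|\Delta_j(v\otimes v)\|_\infty\les2^{j/2}\|v\|_{12}^2$ we get a bound for $v$, and
hence for $v\otimes v$, in $C^{1/2}$. The third application bounds $v$ in $C^{3/2}$. The
fourth gives $\|\Delta_jv(t)\|_\infty\le C_04^{-j}$ for $t\ge1$. Thus
\[
\|\na v\|_\infty\le C_0\sum_{j\in\mathbb Z}\min\big(2^{3j/2}D^{1/2},2^{-j}\big)\le C_0D^{1/5}.
\qedhere
\]
\end{proof}

Estimate \eqref{T1a} follows from \eqref{reg}, the bound $\|v\|_2^2\le2\E$ and
interpolation.

\subsection{Weighted estimates and decay of the energy}
Let $\Phi=(-\Delta)^{-1}\rho$ and $u=\St\rho=\Le(\Phi e_3)$. Then
$|\na_h\Phi|=|\na\times u|\les|\na u|$. The pressure is $P=-\p_z\Phi+P_v$, where
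$P_v=(-\Delta)^{-1}\p_i\p_j(v_iv_j)$. For a weight \eqref{W} and $t_0\ge0$, put
\begin{gather*}
\E_W=\int We,\qquad I=\int Wv\cdot u,\qquad X=\|\na v\|_W,\qquad Y=\|\na u\|_W,\\
M=1+\sup_{t\ge t_0}\big(\|v\|_{H^1}+\|\Phi\|_{H^{7/4}}+\E\big).
\end{gather*}
The number $M$ is finite by Proposition \ref{Preg} and \eqref{H1}.

\begin{proposition}\label{PW}
There are absolute constants $c_1,c_2>0$ such that, if $\alpha\le c_2M^{-3}$, then
$\mathcal F_W=\E_W-c_1M^{-2}I$ satisfies, for $t\ge t_0$,
\[
\tfrac12\E_W\le\mathcal F_W\le\tfrac32\E_W,\qquad
\mathcal F_W'+\tfrac12X^2+\tfrac14c_1M^{-2}Y^2\le0 .
\]
\end{proposition}

\begin{proof}
By \eqref{W2},
\begin{equation}\label{quad}
\||v|^2\|_W+\|P_v\|_W\les\|v\|_3\|W^{1/2}v\|_6\les MX .
\end{equation}
By \eqref{loc},
\[
\E_W'+X^2=\frac12\int|v|^2\Delta W+\int\Big(\frac{|v|^2}2+P_v\Big)v\cdot\na W
+\int\mu\,v\cdot\na W+\int\Phi\,\p_z(v\cdot\na W).
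\]
The first two terms are $O(\alpha MX^2)$ by \eqref{W1}, \eqref{W2} and \eqref{quad}. The
last two are $O(\alpha XY)$ by \eqref{H4} and \eqref{H3}. Hence
\begin{equation}\label{EW}
\E_W'+X^2\le C\alpha M(X^2+Y^2).
\end{equation}

We turn to $I$. By \eqref{H2},
$|I|\les\|v\|_W\|\Phi\|_W\les M\E_W$. The momentum equation can be written as
$\p_tv=\Delta(v-u)-\dv(v\otimes v)-\na P_v$. Testing it with $Wu$ and using \eqref{W2}
and \eqref{quad}, we find
\begin{equation}\label{I1}
\int Wu\cdot\p_tv\ge(1-C\alpha)Y^2-CMXY .
\end{equation}
Since $\p_tu=-\St\dv(\rho v)$, we have $\int Wv\cdot\p_tu=\int\rho\,v\cdot\na\phi$, where
$\na\phi=\na(-\Delta)^{-1}(\Le(Wv))_3$. This field satisfies
\begin{equation}\label{phi}
\|W^{-1/2}\na^2\phi\|_6+\|\na^3\phi\|_{W^{-1}}\les X,\qquad
|\na\phi|\les MW,\qquad|\na_h\phi|\les|z|^{1/2}W^{1/2}X .
\end{equation}
Indeed, the first bound follows from \eqref{W2} and the weighted bound for Riesz
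transforms. The second follows from
$|\na\phi(x)|\les W(x)\int\jb{x-x'}^{1/4}|x-x'|^{-2}|v(x')|\,dx'$. For the third, note
that $\na_h\phi$ is odd in $z$, and apply Morrey's inequality in the ball $B(x,2|z|)$, on
which $W\les W(x)$.

Now write $\rho=-\Delta\Phi$ and $\p_iv_j=\p_jv_i+\epsilon_{ijk}\omega_k$. Integration by
parts gives
\[
\int\rho\,v\cdot\na\phi=\int\omega\cdot(\na\Phi\times\na\phi)
-\int\Phi\,\big(2\p_iv_j\,\p_i\p_j\phi+v\cdot\na\Delta\phi\big).
\]
The last integral is $O(\|\Phi\|_3X^2)$. In the first one we use
$|\na\Phi\times\na\phi|\le|\na_h\Phi||\na\phi|+|\na\Phi||\na_h\phi|$, together with
\eqref{phi} and \eqref{H2}. Altogether $|\int Wv\cdot\p_tu|\les M(XY+X^2)$. With
\eqref{I1} and $\alpha$ small, we obtain $I'\ge\frac12Y^2-CM^2X^2$. Combine this with
\eqref{EW}, choosing first $c_1$ and then $c_2$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply \eqref{H4} with $W=1$ and $f$ a cutoff of the ball of radius $R\ge1$. Together with
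Hardy's inequality for $v$, this gives
\begin{equation}\label{ball}
\E\le CR^{3/2}\|\na u\|_2+CR^2D+\int_{|x|>R}e\,dx .
\end{equation}
Take $t_0=0$ and $\alpha=c_2M^{-3}$, so that $\E_W(t)\le3\E_W(0)$. If $A=R_2/R_1$ is
fixed and $R_1\to\infty$, then $\E_W(0)\to\E(0)$, while $W\ge(A/2)^\alpha$ for
$|x|\ge R_2$. Since $A$ is arbitrary, $\sup_t\int_{|x|>R}e\to0$ as $R\to\infty$.
Proposition \ref{PW} with $W=1$ shows that $D+\|\na u\|_2^2$ is integrable in time, so it
tends to zero along a sequence. By \eqref{ball} and monotonicity, $\E(t)\to0$.

Now assume \eqref{mom}, with $\beta_0\le c_2/8$. By \eqref{T1a} and \eqref{H1}, we can
choose $t_0$ such that $M\le2$. Take $\alpha=\beta$ and $R_1=1$. The functions $\na W$ and
$\Delta W$ are bounded uniformly in $R_2$, so \eqref{loc} gives $\E_W'\le C_0$.
Proposition \ref{PW} bounds $\E_W$ after time $t_0$. Letting $R_2\to\infty$, we get
$\sup_t\int\jb x^\beta e\le C_0$.

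If $\E>0$, choose $R=(2C_0/\E)^{1/\beta}$ in \eqref{ball}. The last term is then at most
$\E/2$, and so $D+\|\na u\|_2^2\ge c_0\E^{2+3/\beta}$. Thus the functional with $W=1$
satisfies $\mathcal F_1'\le-c_0\mathcal F_1^{2+3/\beta}$, and
$\E(t)\le C_0(1+t)^{-\beta/(3+\beta)}$.
\end{proof}

\subsection{Higher-order estimates}
\begin{lemma}\label{LHm}
For all admissible data in $H^m$, $m\ge3$,
\[
\|(v,\rho)(t)\|_{H^m}\le C_{0,m}(1+t)^m\exp\Big(C_m\int_0^t\|\na v\|_\infty\,ds\Big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{Moser} to the commutators, using the pair $(\na v,\rho)$ in the temperature
equation. We get
\begin{align*}
\frac d{dt}\|\na^mv\|_2^2+\|\na^{m+1}v\|_2^2
&\le C_m\|\na v\|_\infty\|\na^mv\|_2^2+C_m\|\na^{m-1}\rho\|_2^2,\\
\frac d{dt}\|\na^m\rho\|_2^2
&\le C_m\|\na v\|_\infty\|\na^m\rho\|_2^2+C_m\|\rho_0\|_\infty\|\na^{m+1}v\|_2\|\na^m\rho\|_2 .
\end{align*}
Fix $t$ and put $\eta=(1+t)^{-1}$. Let $F=\|\na^m\rho\|_2^2+A\eta^{-1}\|\na^mv\|_2^2$ with
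$A=1+C_m^2\|\rho_0\|_\infty^2$. Since $\|\na^{m-1}\rho\|_2^2\le C_{0,m}F^{1-1/m}$, Young's
inequality gives
\[
F'\le(C_m\|\na v\|_\infty+2\eta)F+C_{0,m}\eta^{1-2m}\qquad\text{on }[0,t].
\]
Gr\"onwall's inequality and the bound $\|v(t)\|_2\le\|v_0\|_2+t\|\rho_0\|_2$ finish the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{reg}, \eqref{loc} and H\"older's inequality,
$\int_t^{2t}\|\na v\|_\infty\le C_0t^{4/5}\E(t)^{1/5}$ for $t\ge1$. Summing over dyadic
intervals and using Theorem \ref{T1}, we see that $\int_0^t\|\na v\|_\infty$ is
$o(t^{4/5})$, and is $O(t^{(4-\gamma)/5})$ under \eqref{mom}. Apply Lemma \ref{LHm} and
the transport estimate $\|\na\rho(t)\|_p\le\|\na\rho_0\|_p\exp(\int_0^t\|\na v\|_\infty)$.
\end{proof}

\subsection{A wave on a buoyant column}
Let $k_0,y_c,\Psi_c$ be as in Lemma \ref{LG}. For large $N$ put
\[
\ve=N^{-44},\qquad T=N^{23},\qquad\Lambda=N^{12},\qquad H=N^{500}.
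\]
Fix $\chi_1\in C_c^\infty((-1,1))$ with $0\le\chi_1\le2$ and $\chi_1(s)=1+s$ near $s=0$,
and let $\chi(z)=\chi_1(z/H)$. Fix a smooth nonincreasing function $\Theta$ equal to $1$
on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. The column is
\begin{equation}\label{f0}
f_0=\chi(z)\,\Theta\big(H^4(y-\ve\cos k_0z)\big).
\end{equation}

\begin{proposition}\label{Pcol}
There is $c>0$ such that the following holds for all large $N$. Let
$U\in C([0,T];C^1_b)$ be axisymmetric, swirl-free and divergence-free. Let
$\p_\tau f+U\cdot\na f=0$ with $f(0)=f_0$, and suppose that
\begin{equation}\label{hyp}
\int_0^T\|U-\St f\|_{C^1(|x|\le4H)}\,d\tau\le H^{-1}.
\end{equation}
Then $\|\na f(T)\|_{L^\ell(|x|<2H)}\ge H^{-3}\exp\big(c(1-1/\ell)N\big)$ for $1<\ell\le2$.
\end{proposition}

\begin{proof}
Throughout the proof, $o(\cdot)$ refers to $N\to\infty$ and is uniform in $U$.

\emph{Step 1: reduction to a sharp interface.} The support of $f$ has volume $O(H)$, so
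$\|\St f\|_\infty\les H^{2/3}$. By \eqref{hyp}, particles starting in the support of
$f_0$ move by $O(TH^{2/3})$ and stay in $|x|<2H$. Multiply the stream function of
$U-\St f$ by a cutoff at scale $H$ which equals $1$ on this ball. This does not change
$f$. So we may assume that \eqref{hyp} holds with the norm of $C^1(\R^3)$, up to a
constant. All particles then move by $O(TH^{2/3})$.

Let $\sigma$ be the function transported by $U$ with
$\sigma(0)=\mathbf 1_{\{y<\ve\cos k_0z\}}$. We call the transported image of the surface
$y=\ve\cos k_0z$ the interface. Let $[0,T_1]\subset[0,T]$ be the maximal interval on which
the interface stays in $|y|\le2\ve$. We work on this interval and show in Step 4 that
$T_1=T$. The function $\sigma$ is locally constant off the interface, so
$\sigma'=\sigma-\mathbf 1_{\{y<0\}}$ is supported in $|y|\le2\ve$. Put
\[
\mm(\tau,z)=\int\sigma'\,dy,\qquad|\mm|\le2\ve,\qquad\mm(0,z)=\ve\cos k_0z .
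\]
The difference $f-\chi\sigma$ is the sum of two terms. One is bounded and supported on a
set of volume $O(H^{-3})$. The other is $O(TH^{-1/3})$ and supported in
$\{r\le2,\ |z|\le2H\}$. Hence $\|\St(f-\chi\sigma)\|_{C^1}\les TH^{-1/3}\log N$, and
\begin{equation}\label{eta}
\eta(\tau):=\|U-\St(\chi\sigma)\|_{C^1}+H^{-1/2}\qquad\text{satisfies}\qquad
\int_0^{T_1}\eta\,d\tau\les N^{-120}.
\end{equation}

\emph{Step 2: the equation for $\mm$.} Write the stream function of $U$ as
$\psi=\bar\psi+\psi'+\psi^e$, where $\bar\psi$ and $\psi'$ are those of
$\St(\chi\mathbf 1_{\{y<0\}})$ and $\St(\chi\sigma')$. From now on $|y|\le1/4$. There
$\na\psi^e=O(\eta)$ in $C^1$. Put $V(z)=\p_y\bar\psi(0,z)$. The bounds $C|x|^{-1}$ and
$C|x|^{-2}$ for the kernels of $\St$ and $\na\St$ give
\begin{equation}\label{bar}
\begin{gathered}
|V|\les\log N,\qquad|\p_y^2\bar\psi|\les1,\qquad\|\p_z\bar\psi\|_{C^1}\les H^{-1}\log N,\\
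\p_y^2\bar\psi=-\tfrac12\chi(z)+O(H^{-1}\log N)\qquad\text{for }y\le0 .
\end{gathered}
\end{equation}
For the last formula we compare with an infinite column of constant density $\chi(z)$.
Its vertical velocity $w$ solves $-\Delta_hw=\chi(z)\mathbf 1_{\{r<1\}}$, so
$r^{-1}\p_rw=-\chi(z)/2$ for $r\le1$.

Lemma \ref{LG}(i) gives $|\na\psi'|\les\ve\log N$. It also gives
$|\p_zG(y,y',z)-g(z)|\les\min(1,\ve/|z|)$ for $|y|,|y'|\le2\ve$. Consequently, in the
layer $|y|\le2\ve$,
\begin{equation}\label{traj}
\p_y\psi=V(z)+O(\ve\log N+\eta),\qquad\p_z\psi=g*(\chi\mm)+O(\ve^2\log N+\eta).
\end{equation}
Integrating the equation for $\sigma$ in $y$ gives
$\p_\tau\mm+\p_z\psi(0,z)+\p_z\int\sigma'\p_y\psi\,dy=0$ in distributions. Therefore
\begin{equation}\label{meq}
\p_\tau\mm+\p_z(V\mm)+g*(\chi\mm)=\p_zQ_1+Q_0,\qquad|Q_0|+|Q_1|\les\ve^2\log N+\eta .
\end{equation}

\emph{Step 3: the low frequencies of $\mm$.} Let $\Pi$ be the multiplier
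$\varphi(k/\Lambda)$ in $z$, where $\varphi\in C_c^\infty$ is even and equals $1$ on
$[-1,1]$. With the wave speed $\mathsf c(z)=V(z)+\chi(z)\kappa(k_0)$, we claim that
\begin{equation}\label{wave}
\Pi\mm(\tau,z)=\ve\cos k_0\big(z-\mathsf c(z)\tau\big)+o(\ve),
\end{equation}
uniformly in $z\in\R$ and $\tau\le T_1$. Fix $z_0$, and replace $V,\chi$ in \eqref{meq} by
$V_0=V(z_0)$ and $\chi_0=\chi(z_0)$. By \eqref{bar} and $|g|\les\jb z^{-2}$, this adds to
$Q_0$ and $Q_1$ terms of size $O(H^{-1/4}\jb{z-z_0}^{1/4})$. The homogeneous equation with
these constant coefficients has the solution $\ve\cos k_0(z-\mathsf c(z_0)\tau)$. The
kernels in Duhamel's formula for $\Pi\mm$ are $\check b_j(\cdot-V_0s)$, where
\[
b_j(k)=(ik)^j\varphi(k/\Lambda)\,e^{-is\chi_0k\kappa(k)},\qquad j=0,1,\quad0\le s\le T .
\]
By Lemma \ref{LG}(ii), $\jb k(k\kappa)'\in L^2$. Hence $\|b_j\|_2\les\Lambda^{3/2}\le T$
and $\|b_j'\|_2\les T$. By \eqref{CB} and $|V_0s|\les T\log N$,
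\[
\|\check b_j\|_1\les\Lambda^{3/4}T^{1/2}=N^{41/2},\qquad
\|\jb\cdot^{1/4}\check b_j(\cdot-V_0s)\|_1\les T^2 .
\]
So the error in \eqref{wave} at $z=z_0$ is at most a constant times
\[
N^{41/2}\big(T\ve^2\log N+N^{-120}\big)+T^3H^{-1/4}\les\ve N^{-1/2}\log N .
\]

\emph{Step 4: confinement of the interface.} Let $(y(\tau),z(\tau))$ be a particle on the
interface. We have $|\p_z\Pi\mm|\les\Lambda\ve$ and
$|V\p_z\Pi\mm-\p_z\Pi(V\mm)|\les\ve\|V'\|_\infty$. Thus \eqref{traj} and \eqref{meq} give
\[
\frac d{d\tau}\big[y(\tau)-\Pi\mm(\tau,z(\tau))\big]
=-(1-\Pi)g*(\chi\mm)+O\big(\Lambda(\ve^2\log N+\eta)\big).
\]
By Lemma \ref{LG}(ii) and \eqref{CB}, $\|(1-\Pi)g\|_1\les\Lambda^{-2}$. The bracket
vanishes at $\tau=0$, so it is bounded by
\[
C\big(T\Lambda^{-2}\ve+T\Lambda\ve^2\log N+\Lambda N^{-120}\big)\les\ve/N .
\]
By \eqref{wave}, $|y(\tau)|\le\ve+o(\ve)$ on the whole interface. Hence $T_1=T$.

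\emph{Step 5: the cat's eye.} Introduce the variables
\[
Z_1=k_0\big(z-\mathsf c(0)\tau\big)-\pi,\qquad Z_2=\ve^{-1/2}(y-y_c),\qquad
s=\ve^{1/2}\tau\in[0,N],
\]
and consider the region $|Z_1|,|Z_2|\le1$, where $|z|\les T\log N$. Since $\chi(0)=1$ and
$y_c=-2\kappa(k_0)$, \eqref{bar} gives
\[
\p_y\bar\psi-\mathsf c(0)=-\tfrac12(y-y_c)+O(\eta)\qquad\text{in }C^1 .
\]
This region is at a fixed distance from the support of $\sigma'$. By Lemma \ref{LG}(i),
$|\na\psi'|+|\na^2\psi'|\les\ve\log N$ there, and for $j=1,2$
\[
\p_z^j\psi'=\p_z^jG(y_c,0,\cdot)*(\chi\mm)+O(\ve^{3/2}\log N).
\]
The kernel here is $O(\jb z^{-2})$ and belongs to $W^{1,1}$. Replacing $\chi$ by $1$ costs
$o(\ve)$, and replacing $\mm$ by $\Pi\mm$ costs $O(\ve/\Lambda)$. Next we insert
\eqref{wave}. Replacing $\mathsf c(\cdot)$ by $\mathsf c(0)$ costs
$O(\ve T^{5/4}H^{-1/4}\log^2N)=o(\ve)$. We arrive at
\[
\p_z^j\psi'=\ve\Psi_c\,\p_z^j\cos k_0\big(z-\mathsf c(0)\tau\big)+o(\ve),\qquad j=1,2 .
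\]
Therefore the trajectories in this region solve
\begin{equation}\label{pend}
\frac{dZ_1}{ds}=-\frac{k_0}2Z_2+\mathcal R_1,\qquad
\frac{dZ_2}{ds}=-k_0\Psi_c\sin Z_1+\mathcal R_2,\qquad
\|\mathcal R(s)\|_{C^1_Z}\le o(1)+C\eta/\ve .
\end{equation}
By \eqref{eta}, $\int_0^N(\eta/\ve)\,ds=o(1)$.

\emph{Step 6: stretching at the saddle.} We use the Lyapunov--Perron method. Put
$\lambda=k_0\sqrt{\Psi_c/2}$ and $\xi_\pm=Z_1\mp Z_2/\sqrt{2\Psi_c}$. Then \eqref{pend}
becomes $d\xi_\pm/ds=\pm\lambda\xi_\pm+\mathcal N_\pm(s,\xi)$. We use the maximum norm for
$\xi$. In a small fixed box $|\xi|\le b$, the term $\mathcal N$ is bounded by
$b\vartheta(s)$ and has Lipschitz constant at most $\vartheta(s)$, where
$\vartheta=Cb^2+o(1)+C_b\eta/\ve$. Choose $b$ small and then $N$ large, so that
\[
\sup_s\int_0^Ne^{-\lambda|s-s'|/2}\vartheta(s')\,ds'\le\tfrac1{10}.
\]
For $|a_\pm|\le b/2$, the equations
\begin{align*}
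\xi_+(s)&=a_+e^{-\lambda(N-s)}-\int_s^Ne^{-\lambda(s'-s)}\mathcal N_+(s',\xi(s'))\,ds',\\
\xi_-(s)&=a_-e^{-\lambda s}+\int_0^se^{-\lambda(s-s')}\mathcal N_-(s',\xi(s'))\,ds'
\end{align*}
define a contraction on continuous paths in the box. The fixed point is a trajectory.

Fix $a_+$, and let $\delta\xi$ be the difference of the trajectories with $a_-=\pm b/2$.
The quantity $A=\sup_se^{\lambda s/2}|\delta\xi(s)|$ satisfies $A\le b+A/10$, and
$|\delta\xi_+(0)|\le A/10\le b/9$. Since $\delta\xi_-(0)=b$, the initial values of
$Z_1=(\xi_++\xi_-)/2$ differ by at least $4b/9$. Both initial points lie where
$f_0=1+z/H$. So the values of $f$ on the two trajectories differ by at least $c/H$.

At $s=N$ both trajectories lie on the line $\xi_+=a_+$, at a distance at most
$2be^{-\lambda N/2}$ from each other. H\"older's inequality on the segment between them
gives
\[
\int|\p_{\xi_-}f(T)|^\ell\,d\xi_-\gtrsim H^{-\ell}e^{(\ell-1)\lambda N/2}.
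\]
Finally, integrate over $|a_+|\le b/2$, and use $|\p_{\xi_-}f|\les|\na f|$ and
$2\pi\,dy\,dz\simeq\ve^{1/2}d\xi_+d\xi_-$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Fix a compactly supported $\bar\rho_0\in\mathcal X_\beta$. Such functions are dense in
$\mathcal X_\beta$. Let $J$ be a large absolute constant, chosen below, and require
$\beta_0\le1/J$. Put
\[
a=H^4,\qquad h=N^J,\qquad\delta=\frac1{a^4h},\qquad x_*=-he_3,\qquad
t_*=\frac T{\delta a}=N^{J+6023}.
\]
With $f_0$ from \eqref{f0}, define
\[
\rho_0^+(x)=\delta f_0\Big(\frac{x-x_*}a\Big),\qquad
\rho_0^-(x_h,z)=-\rho_0^+(x_h,-z),\qquad\rho_0=\bar\rho_0+\rho_0^++\rho_0^- .
\]
We have $|\na^j\rho_0^\pm|\le C_j\delta$, and the supports have volume $O(a^3H)$. Hence
$\rho_0^\pm\to0$ in every $H^m$ as $N\to\infty$. Also
$\|\jb x^{1+\beta}\rho_0^\pm\|_1\les h^\beta H/a\le NH^{-3}$. Thus $\rho_0\to\bar\rho_0$
in $\mathcal X_\beta$.

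Let $(v,\rho)$ be the solution with data $(v_0,\rho_0)$. The bounds of Proposition
\ref{Preg}, and the bounds for $\int_0^\infty D$ and $\|\rho\|_1$, are uniform in $N$.
Let $\rho^\pm$ be transported by $v$ from $\rho_0^\pm$, and let $B$ be the ball
$B(x_*,h/8)$.

\begin{lemma}\label{LSt}
If $J$ is a sufficiently large absolute constant and $N$ is large, then $\rho=\rho^+$ in
$B$ for $t\le t_*$, and
\[
\int_0^{t_*}\|v-\St\rho^+\|_{C^1(B)}\,dt\le H^{-1}.
\]
\end{lemma}

\begin{proof}
Write $A_1\preceq A_2$ if $A_1\le N^CA_2$ for all large $N$, where $C$ is absolute and
does not depend on $J$. The threshold for $N$ may depend on $J$, $v_0$ and $\bar\rho_0$.
Thus $t_*\preceq h$, $\log t_*\preceq1$, and $\|\rho^\pm\|_p\preceq h^{-1}$ for
$1\le p\le\infty$.

If $w$ is bounded in $H^1\cap C^{3/2}$, interpolation gives
\begin{equation}\label{int}
\|w\|_\infty\le C_0\|\na w\|_2^{3/4},\qquad\|\na w\|_\infty\le C_0\|\na w\|_2^{1/4},\qquad
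\|\na w\|_4\le C_0\|\na w\|_2^{5/8}.
\end{equation}
In particular $\int_0^{t_*}\|v\|_\infty\le C_0t_*^{5/8}\preceq h^{5/8}$. So, if $J$ is
large, the three parts of $\rho$ stay within distance $h/8$ of $0$, $x_*$ and $-x_*$
respectively.

Let $\zeta$ be a cutoff at scale $h$, equal to $0$ for $|x|\le h/4$ and to $1$ for
$|x|\ge h/2$. Put $\tilde v=\zeta v$. Then $\tilde v(0)=0$ and
\[
\frac12\frac d{dt}\|\tilde v\|_2^2+\|\na\tilde v\|_2^2
=\int|v|^2|\na\zeta|^2+\int\Big(\frac{|v|^2}2+P_v-\p_z\Phi\Big)v\cdot\na\zeta^2
+\int(\rho^++\rho^-)v_z .
\]
On the support of $\na\zeta$ we have $|\p_z\Phi|\les\|\rho\|_1h^{-2}$. Moreover
$\|v\|_3^3\le C_0D^{1/2}$, and the last term is at most $C\|\rho^+\|_{6/5}D^{1/2}$. Hence
the right side is $\preceq h^{-3/2}+h^{-1}D^{1/2}$, and
\begin{equation}\label{locD}
\int_0^{t_*}\|\na\tilde v\|_2^2\,dt\preceq h^{-1/2}.
\end{equation}

Use Duhamel's formula for $v$, and integrate by parts in time in the contribution of
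$\rho^+$. This gives $v-\St\rho^+=w_1+w_2+w_3$, where
\begin{align*}
w_1&=e^{t\Delta}v_0+\int_0^te^{(t-s)\Delta}\Le\big[(\rho-\rho^+)e_3
-\dv\big((1-\zeta^2)v\otimes v\big)\big]ds,\\
w_2&=-\int_0^te^{(t-s)\Delta}\Le\dv(\tilde v\otimes\tilde v)\,ds,\\
w_3&=-e^{t\Delta}\St\rho_0^++\int_0^te^{(t-s)\Delta}\St\dv(\rho^+v)\,ds .
\end{align*}

In $w_1$, the functions $v_0$, $\rho-\rho^+$ and $(1-\zeta^2)v\otimes v$ are bounded in
$L^1$ and supported at distance at least $h/4$ from $B$. The derivatives of order $j$ of
the kernel of $e^{t\Delta}\Le$ are $O(|x|^{-3-j})$. Hence
$\int_0^{t_*}\|w_1\|_{C^1(B)}\preceq t_*^2h^{-3}\preceq h^{-1}$.

For $w_2$ let $F=\dv(\tilde v\otimes\tilde v)$. By \eqref{int} and Sobolev's inequality,
$\|F\|_{3/2}+\|F\|_4\le C_0\|\na\tilde v\|_2^{11/8}$. The norm
$\|e^{s\Delta}\Le F\|_{C^1}$ is at most $Cs^{-7/8}\|F\|_4$ for $s\le1$, and at most
$Cs^{-1}\|F\|_{3/2}$ for $s\ge1$. By H\"older's inequality and \eqref{locD},
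\[
\int_0^{t_*}\|w_2\|_{C^1}\preceq t_*^{5/16}\big(h^{-1/2}\big)^{11/16}\preceq h^{-1/32}.
\]

For $w_3$ we have
$\|e^{t\Delta}\St\rho_0^+\|_{C^1}\les t^{-1/4}\|\St\rho_0^+\|_{W^{1,6}}\preceq t^{-1/4}h^{-1}$.
For any $s>0$ we also have
\[
\|e^{s\Delta}\St\dv(\rho^+v)\|_{C^1}\les s^{-3/4}\|\rho^+v\|_{L^{6/5}\cap L^2}
\preceq s^{-3/4}h^{-1}D^{1/2}.
\]
Hence $\int_0^{t_*}\|w_3\|_{C^1}\preceq h^{-1/4}$.

The sum of the three bounds is at most $N^{C-J/32}$, which is below $H^{-1}$ if $J$ is
large.
\end{proof}

Rescale by $\tau=\delta at$ and
\[
f(\tau,x)=\delta^{-1}\rho^+(t,x_*+ax),\qquad U(\tau,x)=(\delta a^2)^{-1}v(t,x_*+ax).
\]
Then $f$ is transported by $U$. Since $4aH\le h/8$ for large $J$, Lemma \ref{LSt} implies
\eqref{hyp}. Put $c_*=1/(2J+12046)$, so that $t_*^{c_*}=N^{1/2}$. For each fixed
$\ell\in(1,2]$ and all large $N$, Proposition \ref{Pcol} gives
\begin{equation}\label{big}
\|\na\rho(t_*)\|_{L^\ell(|x|<t_*)}\ge\delta H^{-3}e^{c(1-1/\ell)N}>t_*^4\exp(t_*^{c_*}).
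\end{equation}

For $n\ge1$, let $\mathcal U_n$ be the set of $\rho_0\in\mathcal X_\beta$ for which there
is $t>n$ with
\[
\|\na\rho(t)\|_{L^{1+1/n}(|x|<t)}>t^4\exp(t^{c_*}).
\]
By \eqref{big}, $\mathcal U_n$ is dense. It is also open. Indeed, the squared $L^2$
distance from a fixed solution $(v,\rho)$ to any other solution satisfies a Gr\"onwall
inequality with coefficient $C(1+\|\na(v,\rho)\|_\infty)$. So $\rho_0\mapsto\rho(t)$ is
continuous into $L^2$, and the norm above is lower semicontinuous under $L^2$ convergence.

By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set. For $\rho_0$ in
this set, let $t_n$ be the corresponding times. If $p\ge1+1/n$, H\"older's inequality
gives $\|\na\rho(t_n)\|_p\gtrsim t_n\exp(t_n^{c_*})$. This proves Theorem \ref{T3}. \qed

\subsection{On Proposition \ref{T4}}
We no longer assume Condition \ref{C}. Put $\Gamma(t)=1+t+\int_0^tD\,ds$ and
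$\theta=3/q-3/2\in[0,1]$. We have
$|\int\rho v_z|\les\|\rho_0\|_q\|v\|_2^{1-\theta}D^{\theta/2}$. So
$S(t)=\sup_{s\le t}\|v\|_2^2+\int_0^tD$ satisfies $S\le C_0+C_0t^{1-\theta/2}S^{1/2}$.
Hence $\Gamma(t)\le C_0(1+t)^{7/2-3/q}$. By Lemma \ref{LHm}, it remains to prove that
\begin{equation}\label{last}
\int_0^t\|\na v\|_\infty\,ds\le C_0\Gamma(t).
\end{equation}
We divide differential inequalities by powers of the unknown, as in
Foias--Guillop\'e--Temam \cite{FGT}.

By Lemma \ref{Lknown},
\[
A:=\|v_r/r\|_\infty\les\|v_r/r\|_2+\|\na(v_r/r)\|_6\les D^{1/2}+\|\na L\|_2+\|\rho_0\|_6 ,
\]
and so $\int_0^tA^2\le C_0\Gamma$. The right side of \eqref{ens} is at most $2AD+C_0$.
Dividing by $(1+D)^{1/2}$ and integrating gives
$\int_0^t(1+D)^{-1/2}\|\na^2v\|_2^2\le C_0\Gamma$. By Young's inequality,
\begin{equation}\label{43}
\int_0^t\|\na^2v\|_2^{4/3}\,ds\le C_0\Gamma(t).
\end{equation}

Let $\bar u=(1-\Delta)^{-1}\Le(\rho e_3)$. It is bounded in $W^{2,2}\cap W^{2,6}$, and
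hence in $C^1$. The difference $w=v-\bar u$ is divergence-free and solves
\[
\p_tw+v\cdot\na w-\Delta w+\na\tilde P=F:=\bar u-\p_t\bar u-v\cdot\na\bar u .
\]
Since $\|\na\p_t\bar u\|_2\les\|\rho v\|_2$, we have $\|\na F\|_2\le C_0(1+D^{1/2})$. Put
$Z=1+\|\na^2w\|_2^2$, which is comparable to $1+\|\na^2v\|_2^2$. In the $\dot H^2$
estimate for $w$, the transport term contributes at most
\[
C\big(\|\na^2v\|_2\|\na w\|_6+\|\na v\|_6\|\na^2w\|_2\big)\|\na^2w\|_3
\le C_0Z^{5/4}\|\na^3w\|_2^{1/2}.
\]
Hence $Z'+\|\na^3w\|_2^2\le C_0(Z^{5/3}+D)$. Dividing by $Z$ and using \eqref{43}, we get
$\int_0^tZ^{-1}\|\na^3w\|_2^2\le C_0\Gamma$. Finally, Agmon's inequality gives
\[
\|\na w\|_\infty\les Z^{1/4}\|\na^3w\|_2^{1/2}\le Z^{2/3}+Z^{-1}\|\na^3w\|_2^2 .
\]
This proves \eqref{last}, and with it Proposition \ref{T4}. \qed

\end{document}
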